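\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\newcommand{\Hess}{\mathop{\rm Hess}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Black hole production at arbitrarily large impact parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
In $D\ge5$ dimensions, the classical collision of two sufficiently localized
massless particles is shown to contain a closed outer trapped surface at every
impact parameter. The surface is constructed explicitly and surrounds only one of
the particles. Assuming cosmic censorship, the cross section on a three-brane for
making a black hole above a fixed mass then grows at least as $E^{4/(D-2)}$, faster
than the geometric law $E^{2/(D-3)}$. The size of the surface is optimal up to a
constant within its class, and the construction survives smoothing of the shock
waves.
\end{abstract}

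\maketitle

\section{Introduction}

A collision at center-of-mass energy $E$ far above the Planck mass is expected to
make a black hole when the impact parameter $b$ is less than about the
Schwarzschild radius $R_S(E)$. This gives the geometric cross section
\begin{equation}\label{geom}
\sigma\sim\pi R_S^2\propto E^{2/(D-3)}\ ,
\end{equation}
on which the phenomenology reviewed in \cite{Gid} is based.

The support for (\ref{geom}) comes from trapped surfaces in the collision of two
Aichelburg-Sexl shock waves \cite{AS}. Penrose \cite{Pen} found such a surface for
$b=0$. Eardley and Giddings \cite{EG} formulated the problem for $b\ne0$ and solved
it in $D=4$, and Yoshino and Nambu \cite{YN} solved it numerically in higher
dimensions. Yoshino and Rychkov \cite{YR} moved the surface to the latest slice on
which the metric is known. Their bounds, from $\sigma\ge1.54\,\pi R_S^2$ in $D=5$ to
$\sigma\ge3.20\,\pi R_S^2$ in $D=11$, are to our knowledge still the best obtained in
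the shock-wave limit.\footnote{Higher-dimensional simulations \cite{ONS,SCW} treat
black holes colliding at moderate boosts.} In each of these works the surface
surrounds both particles, and ceases to exist at some $b_{\rm max}\sim R_S$.

This paper shows that for $D\ge5$ there is no maximal impact parameter. Write
$n=D-2$, let $\Omega_m$ be the volume of the unit $m$-sphere, and define
\begin{equation}\label{defs}
a=r_0^{\,n-1}=\frac{4\pi GE}{\Omega_{n-1}}\ ,\qquad
q=\Big(\frac{3n-4}{4n-6}\Big)^{1/(n-2)}\ ,\qquad \eta=\frac{q^n}{2}\ .
\end{equation}
The length $r_0$ is comparable to $R_S$. Bernoulli's inequality gives
$q^n>1-n/(4n-6)\ge1/2$, so $\eta>1/4$ for every $D\ge5$.

\medskip\noindent{\bf Theorem.} {\it Let $D\ge5$, and let the particles have
transverse radius $\ell$. If $R>\ell$ and
\begin{equation}\label{main}
R^{\,n-2}\,(b+R)^n<\eta\, r_0^{\,2n-2}\ ,
\end{equation}
then the spacetime contains a closed outer trapped surface. It meets the collision
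plane in the sphere of radius $R$ about one of the particles, and otherwise lies
outside the causal future of the collision.}
\medskip

For any $b$, condition (\ref{main}) holds at small enough $R$. Its form is easy to
understand. At distance $R$ from particle 1, the shock of that particle is a lens of
focal length $f_1\sim R^n/a$, while the shock of the distant particle 2 has focal
length $f_2\sim b^n/a$. Colliding waves of transverse size $R$ should collapse when
$R^2\gtrsim f_1f_2$. This criterion goes back to Yurtsever's work on almost-plane
waves \cite{Yur}, and appears for beams of matter in \cite{KV}. When $n>2$, it is
satisfied by making $R$ {\it small}. The difficulty is that near particle 1 the
second shock is a vacuum wave, which shears light rays without making them converge.
One has to show that the shear turns into convergence before the rays enter the
region where the metric is unknown.

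Several related ideas should be noted. Trapping by shear underlies Christodoulou's
theorem \cite{Chr}, and the gain from following sheared rays forward was pointed out
in \cite{YR}. Li \cite{Li} has recently realized Penrose's surface in smooth
four-dimensional vacuum spacetimes. Simulations in $D=4$ show two separate horizons
formed by focusing \cite{EP}, and horizon growth without merger \cite{SBCP,ZPS}, at
$b\lesssim R_S$ or near the merger threshold. Strong inelasticity at large $b$ was
suggested by a parton model \cite{Kan}, and by perturbative bremsstrahlung in higher
dimensions, whose efficiency reaches unity at $b\gg R_S$ \cite{GKST}. None of these
works gives a trapped surface at $b\gg R_S$.

\section{Formation}

\paragraph{\bf The geometry}
Let $u=t-z$, $v=t+z$, and let $x\in\mathbb R^n$ be the transverse position. Particle
1 moves along $u=0$ at $x=0$, and particle 2 along $v=0$ at $x=\mathbf b$. Each has
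energy $E/2$, spread with a smooth, spherically symmetric, radially non-increasing
density $\rho_i$ over a ball of radius $\ell$. No bound below depends on $\ell$, so
point particles are included as the limit $\ell\to0$. The potentials obey
$\Delta\phi_i=-8\pi G\rho_i$. Outside a source, $|\nabla\phi_i|=a/r^{n-1}$, where $r$
is the distance from its center.

In continuous coordinates the metric is \cite{EG}
\begin{equation}
ds^2=-du\,dv+\big(H_1^2+H_2^2-1\big)_{jk}\,dx^jdx^k\ ,
\end{equation}
with $H_1=1+u\Theta(u)\Hess\phi_1$ and $H_2=1+v\Theta(v)\Hess\phi_2$. It holds outside
the future of the collision plane $u=v=0$. Behind shock 2 it takes the flat form
$-dU\,dV+dX^2$ in the coordinates
\begin{equation}
V=v\ ,\qquad X=x+v\nabla\phi_2\ ,\qquad U=u+2\phi_2+v|\nabla\phi_2|^2\ .
\end{equation}
The point $y$ of the collision plane sits at $(U,V,X)=(2\phi_2(y),0,y)$. A point with
$V>0$ therefore lies in the known, flat region if
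\begin{equation}\label{known}
2\phi_2(y)+|X-y|^2/V-U>0\qquad\hbox{for all }y\in\mathbb R^n\ .
\end{equation}

Write $\phi_2=g(|x-\mathbf b|^2)$ and $k=-2g'$. By Gauss's law, $k(x)$ is $8\pi G/n$
times the mean density within distance $|x-\mathbf b|$ of particle 2. It is thus
radially non-increasing, and equals $a/|x-\mathbf b|^n$ outside the source. In
particular $g$ is convex, which gives the global bound
\begin{equation}\label{convex}
\phi_2(x+w)\ge\phi_2(x)+w\cdot\nabla\phi_2(x)-\tfrac12k(x)|w|^2\ .
\end{equation}
The matrix $\Hess\phi_2$ has $n-1$ eigenvalues equal to $-k$. Since
$\Delta\phi_2\le0$, the remaining one is at most $(n-1)k$.

\paragraph{\bf Outgoing rays}
Let $B$ be the ball $|x|<R$. Take radial functions $\psi_1,\psi_2$, positive in $B$
and zero on its boundary, and consider the two discs
\begin{equation}
\Sigma_1=\{u=0,\ v=-2\psi_1(x)\}\ ,\qquad \Sigma_2=\{v=0,\ u=-2\psi_2(x)\}\ .
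\end{equation}
They meet along the rim $|x|=R$. With $s_i=|\psi_i'(R)|$, their outgoing null normals
there are $\partial_u+s_1^2\partial_v+s_1\partial_r$ and
$\partial_v+s_2^2\partial_u+s_2\partial_r$. These are parallel precisely when
\begin{equation}\label{match}
s_1s_2=1\ ,
\end{equation}
which is the matching condition of \cite{EG}.

Set $W=\phi_2-\psi_2$ and $A=\Hess W$. The disc $\Sigma_2$ is $V=0$, $U=2W$. Its
outgoing normal ray from the point $x$ is
\begin{equation}\label{ray}
\gamma_x(V):\qquad X=x+V\nabla W(x)\ ,\qquad U=2W(x)+V|\nabla W(x)|^2\ .
\end{equation}
These rays rule a null hypersurface. Any section $V=h(x)$ of it has induced metric
$|(1+hA)dx|^2$, has the rays as null normals, and has expansion $\theta(x,h(x))$,
where
\begin{equation}\label{theta}
\theta(x,V)=\tr\big[A(1+VA)^{-1}\big]\ .
\end{equation}
The same formulas hold for $\Sigma_1$, with $u\leftrightarrow v$ and
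$1\leftrightarrow2$.

If particle 2 lies outside $B$, the disc $\Sigma_2$ cannot itself be trapped. Indeed
$\tr A\le0$ would make $\psi_2$ subharmonic, and so nowhere positive. We will allow
$\tr A>0$ in the middle of the disc and move the section forward. The following lemma
says how far one may go.

\medskip\noindent{\bf Lemma.} {\it Suppose $\sqrt{\psi_2}$ is concave on $B$, and put
$p=|\nabla\psi_2|^2/2\psi_2$. If $x\in B$ and $0<V<1/(k(x)+p(x))$, then $\gamma_x(V)$
lies in the known region, no other ray of the family passes through it, and
$1+VA(x)>0$.}
\medskip

To prove this, extend $\psi_2$ by zero outside $B$, and write $y=x+w$. Concavity gives
\begin{equation}
\psi_2(y)\le\Big(\sqrt{\psi_2}+\frac{w\cdot\nabla\psi_2}{2\sqrt{\psi_2}}\Big)^2
\le\psi_2+w\cdot\nabla\psi_2+\tfrac12p|w|^2\ ,
\end{equation}
with the right side evaluated at $x$. For $y\notin B$ the first inequality is
trivial. Combining this with (\ref{convex}) and (\ref{ray}), we find
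\begin{align}
Q(y)&\equiv2W(y)+|X-y|^2/V-U\nonumber\\
&=2W(y)-2W(x)-2w\cdot\nabla W(x)+|w|^2/V\ \ge\ (1/V-k-p)\,|w|^2\ .\label{Q}
\end{align}
The left side of (\ref{known}) is $Q(y)+2\psi_2(y)$. It is positive for $y\ne x$ by
(\ref{Q}), and for $y=x$ because $\psi_2(x)>0$. If $\gamma_y(V)=\gamma_x(V)$, then
$Q(y)=0$, so $y=x$. Finally, expanding (\ref{Q}) to second order in $w$ gives
$A+1/V>0$. This proves the lemma.

\paragraph{\bf The trapped surface}
We now prove the theorem. Let $\kappa_0=a/[2(b+R)^n]$, and take
\begin{equation}\label{profile}
\psi_2(r)=\int_r^R\big(\kappa(r')-\epsilon\big)\,r'dr'\ ,\qquad
\kappa(r)=\begin{cases}\kappa_0\ ,& r\le qR\quad\hbox{(core)}\ ,\\
\kappa_0\,(qR/r)^n\ ,& r\ge qR\quad\hbox{(shell)}\ ,\end{cases}
\end{equation}
with $\epsilon>0$ small. Then
\begin{equation}\label{A}
A=\Hess\phi_2+\kappa-\epsilon+r\kappa'\,\hat r\hat r\ .
\end{equation}

First set $\epsilon=0$. In the shell, integration gives
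\begin{equation}
\psi_2=\frac{\kappa r^2}{n-2}\big[1-(r/R)^{n-2}\big]\ ,\qquad
p=\frac{(n-2)\,\kappa}{2\big[1-(r/R)^{n-2}\big]}\ .
\end{equation}
By (\ref{defs}), $1-q^{n-2}=(n-2)/(4n-6)$. Hence $p\ge(2n-3)\kappa$ in the shell, with
equality at $r=qR$. In the core $p$ increases with $r$, so there
$p\le(2n-3)\kappa_0$.

For a decreasing radial function, $\sqrt{\psi_2}$ is concave if $\psi_2''<p$. This
holds in the core, where $\psi_2''<0$. It also holds in the shell, where
$\psi_2''=(n-1)\kappa<(2n-3)\kappa$ because $n\ge3$. So the lemma applies.

In the core, (\ref{A}) gives $A\le\Hess\phi_2+\kappa_0$. The function
$\alpha/(1+V\alpha)$ increases with $\alpha$, so $\theta$ is bounded above by its
value for the eigenvalues $\kappa_0-k$, taken $n-1$ times, and $\kappa_0+(n-1)k$. Put
$m=p+\kappa_0$. As $V\to1/(k+p)$, this upper bound tends to $k+p$ times
\begin{equation}\label{key}
\frac{(n-1)(\kappa_0-k)}{m}+\frac{\kappa_0+(n-1)k}{m+nk}
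=\frac{n\,\big[\kappa_0m-(n-1)\,k\,(k-\kappa_0)\big]}{m\,(m+nk)}\ .
\end{equation}
In the core $m\le2(n-1)\kappa_0$. Also $k>2\kappa_0$, because both $|x-\mathbf b|$ and
$\ell$ are less than $b+R$. Thus (\ref{key}) is strictly negative throughout the
closed core.

These strict inequalities hold on compact sets, and so survive two small changes.
First, take $\epsilon>0$. Second, make $\kappa$ smooth by mollifying $\ln\kappa$, as a
function of $\ln r$, on a short interval around $qR$. This preserves
$\kappa\le\kappa_0$ and $-n\kappa\le r\kappa'\le0$, and changes $p$ arbitrarily little
on that interval and in the core. We count the interval as part of the core. In the
remaining shell, for all $V$ allowed by the lemma,
\begin{equation}\label{shell}
\theta\le\tr A=\Delta\phi_2-n\epsilon<0\ .
\end{equation}

It follows that, for small $\delta>0$, the section
\begin{equation}
S_2:\qquad V=h(x)=\frac{1-\delta}{k+p}
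=\frac{2(1-\delta)\,\psi_2}{2k\psi_2+|\nabla\psi_2|^2}
\end{equation}
has $\theta<0$ everywhere. It is a smooth spacelike disc. By the lemma it is embedded
and its interior lies in the known region. Its boundary is the rim, where $h=0$.

The other half of the surface is a slight deformation of Penrose's flat disc. Take
$S_1=\Sigma_1$, with
\begin{equation}
\psi_1=\phi_1(r)-\phi_1(R)-\tfrac12\epsilon_1(R^2-r^2)\ ,\qquad 0<\epsilon_1<a/R^n\ .
\end{equation}
This function is positive in $B$, since $|\phi_1'|/r\ge a/R^n$ there. We have
$\Hess(\phi_1-\psi_1)=-\epsilon_1$, so just behind shock 1 the expansion is
$-n\epsilon_1<0$.

It remains to match the two halves. The slopes at the rim are
\begin{equation}
s_1=\Big(\frac{a}{R^n}-\epsilon_1\Big)R\ ,\qquad
s_2=\Big(\frac{\eta\,a}{(b+R)^n}-\epsilon\Big)R\ .
\end{equation}
Condition (\ref{main}) says exactly that $s_1s_2>1$ at $\epsilon=\epsilon_1=0$. Fix
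$\epsilon$ small, and increase $\epsilon_1$ until (\ref{match}) holds. Then
$S=S_1\cup S_2$ is a closed spacelike surface whose outgoing null normal is continuous
and whose outgoing expansion is negative. This proves the theorem.

\paragraph{\bf Shocks of finite thickness}
Like the earlier surfaces, $S$ passes through the collision plane, where a curvature
invariant diverges for infinitely thin shocks \cite{GR}. That such surfaces can be
deformed off the shocks was argued in \cite{EG,GR}. We check this for $S$.

Replace shock 1 by the smooth wave $-du\,dv+dx^2+2\phi_1(x)f(u)\,du^2$, where $f\ge0$
has unit integral and support in $[0,\tau]$, and do the same for shock 2. Suppose
$|b-R|>\ell$, so that the rim lies in vacuum. Then {\it for small enough $\tau$ there
is a smooth closed outer trapped surface lying entirely outside the future of the
collision}.

Begin with the thin shocks, and continue the rays a short way back into the flat
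region $u,v<0$. By (\ref{match}), the two families form one $C^1$, piecewise smooth
null hypersurface. Crossing shock $i$ changes $\theta$ by $\Delta\phi_i$, which
vanishes near the rim. So $\theta<0$ on a whole neighborhood of the rim in this
hypersurface.

Now choose a new section. Near the rim, let it lie at a small negative constant time.
Let it cross each shock within the neighborhood just described, and then continue as
$S_2$ on one side and as a slight forward displacement of $S_1$ on the other. It has
$\theta<0$ and avoids the future of the collision. Its constant-time part is a $C^1$,
piecewise smooth hypersurface of Euclidean space with negative mean curvature. Mean
curvature is linear in second derivatives, so mollifying the seam keeps it negative.

Finally, send this smooth compact family of rays through the thick waves, and cut it
at the same affine parameters. In wave 1, with $u$ as parameter, a ray and its
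expansion matrix obey
\begin{equation}
x''=f\,\nabla\phi_1\ ,\qquad A'=-A^2+f\Hess\phi_1\ .
\end{equation}
Inside the wave, therefore, $x$ changes by $O(\tau)$, and $\theta$ changes by
$\Delta\phi_1\int f\,du+O(\tau)$. The section meets the wave only where
$\Delta\phi_1=0$. Behind the wave, the rays and their expansions converge uniformly to
the thin-shock ones. Hence $\theta<0$ persists.

The section also stays outside the future of the collision. A causal curve from the
collision plane has $v\ge\int(|x'|^2+2f\phi_1)\,du$. If this integral is bounded, the
curve moves transversely by $O(\sqrt\tau)$ within the wave, so the boundary of that
future converges along with the rays. Wave 2 is treated in the same way.

\paragraph{\bf Optimality, and four dimensions}
One may ask whether a better choice of shapes would give a much larger surface. Let
$D\ge4$. Replace $B$ by any smooth bounded domain $\mathcal D$, with
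$R=\max_{\overline{\mathcal D}}|x|$ and $\ell<R<b-\ell$. Let
$\psi_1,\psi_2\in C^2(\overline{\mathcal D})$ be positive inside and zero on the
boundary, with $|\nabla\psi_1||\nabla\psi_2|\ge1$ there. Suppose that every outgoing
ray reaches $\theta\le0$ in the flat region behind its shock. Then
\begin{equation}\label{nec}
R^{\,n-2}\,(b-R)^n\le r_0^{\,2n-2}\ .
\end{equation}

To see this, let $\bar k=a/(b-R)^n$ and $\epsilon>0$, and define
\begin{equation}
\chi_1=\phi_1(r)-\phi_1(R)+\tfrac12\epsilon(R^2-r^2)\ ,\qquad
\chi_2=\tfrac12(\bar k+\epsilon)(R^2-r^2)\ .
\end{equation}
On $\overline{\mathcal D}$ we have $\chi_i\ge0$ and $\Hess(\phi_i-\chi_i)>0$. A
positive maximum of $\psi_i-\chi_i$ would be interior, and there
$\Hess(\phi_i-\psi_i)>0$. By (\ref{theta}), the ray from that point would have
$\theta>0$ throughout, contrary to assumption. So $\psi_i\le\chi_i$. At a boundary
point with $|x|=R$ both sides vanish, and thus $|\nabla\psi_i|\le|\chi_i'(R)|$. Letting
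$\epsilon\to0$ gives $1\le(a/R^{n-1})\,\bar kR$, which is (\ref{nec}).

For $D\ge5$, $b\gg r_0$ and $R\le b/2$, (\ref{nec}) forces $R\ll b$. Comparison with
(\ref{main}) then fixes the largest possible $R^{n-2}b^n$ to within the factor
$1/\eta<4$. For $D=4$, (\ref{nec}) reads $b\le r_0+R$, so there are no small surfaces
of this kind at large $b$.

\section{Decay}

\paragraph{\bf Balding phase}
The new horizon is highly distorted and will radiate classically. To bound the mass
that remains, we make the same assumptions as \cite{EG,YR}: the null energy
condition, cosmic censorship, and that the incoming shocks start outside any black
hole. Two standard consequences are used \cite[\S9.2]{HE}. If a compact set is visible
from future null infinity, the boundary of its future has a future-complete null
generator. Also, the area of the event horizon cannot decrease.

Assume (\ref{main}), and lower $\epsilon_1$ slightly so that $s_1s_2>1$. We show that
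the boundary of the future of $\Sigma=\Sigma_1\cup\Sigma_2$ has no future-complete
generator.\footnote{A similar argument for a surface made of two pieces is used in
\cite{Li}.} There are three kinds of candidate.

\begin{itemize}
\item An outgoing ray from the interior of either disc reaches $\theta<0$, as shown
above. By Raychaudhuri's equation it then has a focal point at finite affine
distance, and leaves the boundary.

\item The ingoing rays are the lines of constant $x$ in the shocks. The two with the
same $x$ meet at $u=v=0$, and both leave the boundary there.

\item A generator $L$ starting on the rim is orthogonal to it, so $L^uL^v=(L^r)^2$ with
$L^u,L^v\ge0$. Its inner product with the inward tangents
$-\partial_r-2s_1\partial_v$ and $-\partial_r-2s_2\partial_u$ of the discs must be
non-positive, since otherwise it enters the timelike future of nearby points of
$\Sigma$. Thus $L^r\ge s_1L^u$ and $L^r\ge s_2L^v$. As $s_1s_2>1$, this forces $L=0$.
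\end{itemize}

So $\Sigma$ and its future, which contains the ball $B$ in the collision plane, lie
inside a black hole. The rest of the argument is that of \cite{YR}. Each incoming
shock generator with $x\in B$ must cross the event horizon before the collision. The
metric on any section of a shock is $dx^2$, so the horizon has area at least
$2\,{\rm Vol}(B)=2\Omega_{n-1}R^n/n$. The final irreducible mass $M$, that is, the mass
of a Schwarzschild hole with the final area, therefore obeys
\begin{equation}\label{mass}
\frac ME\ge c_n\Big(\frac R{r_0}\Big)^{n-1}\ ,\qquad
c_n=\frac12\Big(\frac{n\,\Omega_n}{2\,\Omega_{n-1}}\Big)^{1/n}\ .
\end{equation}
The same conclusion holds around particle 2.

\section{Experimental expectations}

\paragraph{\bf Production rates}
The efficiency curves in \cite{Gid} drop to zero at $b=R_S/2$, and the mass bounds of
\cite{YR} end at $b_{\rm max}$. By (\ref{main}) and (\ref{mass}), the true curve for
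point particles has at least a power-law tail:
\begin{equation}
\frac ME\ge\big(1-o(1)\big)\,c_n\Big[\eta\Big(\frac{r_0}b\Big)^{D-2}\Big]^{(D-3)/(D-4)}\ ,
\qquad b/r_0\to\infty\ .
\end{equation}

Now fix a threshold mass $M$, and let $\zeta=(M/c_nE)^{1/(n-1)}$. Take
$\ell<R=\zeta r_0$; this radius depends on $M$ but not on $E$. A black hole of mass at
least $M$ forms for all
\begin{equation}\label{bstar}
b<b_*=r_0\big[\eta^{1/n}\,\zeta^{-(n-2)/n}-\zeta\big]\ .
\end{equation}
For particles on a three-brane, the inclusive cross section is then at least
$\pi b_*^2$. As usual we neglect the brane tension, and take $b_*$ to be small compared
with the extra dimensions. For $E\gg M$,
\begin{equation}\label{sigma}
\sigma(E;M)\ \ge\ \pi b_*^2\ \simeq\
\pi\left[\frac{\eta\,(4\pi GE)^2}{\Omega_{D-3}^2\,R^{D-4}}\right]^{2/(D-2)}
\propto E^{4/(D-2)}\ .
\end{equation}
This exceeds (\ref{geom}) by a factor that grows as
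$(E/M)^{2(D-4)/[(D-2)(D-3)]}$. For particles moving in the bulk, the corresponding
bound $\Omega_{n-1}b_*^n/n$ grows linearly in $s=E^2$.

Using $(r_0/R_S)^{n-1}=n\Omega_n/4\Omega_{n-1}$, formula (\ref{bstar}) gives the
following approximate values of $\pi b_*^2/\pi R_S^2$. The last column is the bound of
\cite{YR}, which counts black holes of any mass.
\begin{center}
\begin{tabular}{c|ccc|c}
$D$ & $M/E=10^{-2}$ & $10^{-3}$ & $10^{-4}$ & Ref.~\cite{YR}\\ \hline
5 & 1.7 & 4.3 & 9.6 & 1.54\\
6 & 1.9 & 5.3 & 12 & 2.15\\
10 & 0.76 & 2.1 & 4.4 & 3.09
\end{tabular}
\end{center}
The gain requires $M\ll E$. It does not change the LHC estimates of \cite{Gid}, where
the threshold is a large fraction of the available energy.

\paragraph{\bf Signatures}
At $b\gg R_S$ the two trapped regions are far apart compared with their size. One
therefore expects two small black holes, each highly boosted along a beam direction.
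This is an expectation only, since we have not followed the evolution after the
collision.

\section{Theoretical issues}

The results above are classical, and the remarks in this section are estimates rather
than derivations.

\paragraph{\bf Semiclassical validity}
For large $b$, with (\ref{main}) near equality, $\kappa_0\sim R^{n-2}/a$. The surface
then extends over $\Delta u\sim\kappa_0R^2$ and $\Delta v\sim1/\kappa_0$, so in a
suitably boosted frame all its dimensions are of order $R$. The waves should be thin
on these scales, while a quantum wavepacket has thickness at least $1/E$ \cite{GR}.
The stronger of the two requirements is $E\,\Delta u\sim R^n/G\gg1$. This is just the
usual condition that the black hole have large entropy.

\paragraph{\bf The strong-gravity region}
Lowering $R$ to the Planck length $l_D$ in (\ref{sigma}) gives
$b_*^{D-2}\sim Gs\,l_D^2$. This has the form of the radius at which strings are tidally
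excited \cite{ACV}, with $l_D$ in place of the string length. It suggests that for
$D\ge5$ black holes contribute to absorption far outside $R_S$, at impact parameters
where the deflection angle is small. Arguments about high-energy amplitudes that
confine black hole production to $b\lesssim R_S$ would then need to be revisited.

Two classical questions remain open. The bound (\ref{nec}) limits only surfaces of the
stated type, and not the true event horizon, so (\ref{sigma}) has no matching upper
bound. It is also not known what fraction of each particle's energy its black hole
carries away.

\begin{thebibliography}{99}

\bibitem{Gid} S.~B.~Giddings, ``High-energy black hole production,''
AIP Conf.\ Proc.\ {\bf 957}, 69 (2007).

\bibitem{AS} P.~C.~Aichelburg and R.~U.~Sexl, ``On the gravitational field of a
massless particle,'' Gen.\ Rel.\ Grav.\ {\bf 2}, 303 (1971).

\bibitem{Pen} R.~Penrose, unpublished (1974).

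\bibitem{EG} D.~M.~Eardley and S.~B.~Giddings, ``Classical black hole production in
high-energy collisions,'' Phys.\ Rev.\ D {\bf 66}, 044011 (2002)
[arXiv:gr-qc/0201034].

\bibitem{YN} H.~Yoshino and Y.~Nambu, ``Black hole formation in the grazing collision
of high-energy particles,'' Phys.\ Rev.\ D {\bf 67}, 024009 (2003)
[arXiv:gr-qc/0209003].

\bibitem{YR} H.~Yoshino and V.~S.~Rychkov, ``Improved analysis of black hole formation
in high-energy particle collisions,'' Phys.\ Rev.\ D {\bf 71}, 104028 (2005)
[arXiv:hep-th/0503171].

\bibitem{ONS} H.~Okawa, K.~Nakao and M.~Shibata, ``Is super-Planckian physics visible?
Scattering of black holes in 5 dimensions,'' Phys.\ Rev.\ D {\bf 83}, 121501 (2011).

\bibitem{SCW} U.~Sperhake, W.~Cook and D.~Wang, ``The high-energy collision of black
holes in higher dimensions,'' arXiv:1909.02997.

\bibitem{Yur} U.~Yurtsever, ``Singularities and horizons in the collisions of
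gravitational waves,'' Phys.\ Rev.\ D {\bf 40}, 329 (1989).

\bibitem{KV} E.~Kohlprath and G.~Veneziano, ``Black holes from high-energy beam-beam
collisions,'' JHEP {\bf 0206}, 057 (2002).

\bibitem{Chr} D.~Christodoulou, {\it The Formation of Black Holes in General
Relativity} (European Mathematical Society, 2009).

\bibitem{Li} J.~Li, ``Outer trapped surface formation from gravitational waves
collision,'' arXiv:2610.26320.

\bibitem{EP} W.~E.~East and F.~Pretorius, ``Ultrarelativistic black hole formation,''
Phys.\ Rev.\ Lett.\ {\bf 110}, 101101 (2013) [arXiv:1210.0443].

\bibitem{SBCP} U.~Sperhake, E.~Berti, V.~Cardoso and F.~Pretorius, ``Universality,
maximum radiation and absorption in high-energy collisions of black holes with spin,''
Phys.\ Rev.\ Lett.\ {\bf 111}, 041101 (2013) [arXiv:1211.6114].

\bibitem{ZPS} H.~Zhu, F.~Pretorius and J.~M.~Stone, ``Trapping, irregular waveforms,
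and efficient radiation in ultra-relativistic black hole encounters,''
arXiv:2604.26253.

\bibitem{Kan} O.~V.~Kancheli, ``Parton picture of inelastic collisions at
transplanckian energies,'' arXiv:hep-ph/0208021.

\bibitem{GKST} D.~V.~Gal'tsov, G.~Kofinas, P.~Spirin and T.~N.~Tomaras,
``Transplanckian bremsstrahlung and black hole production,'' Phys.\ Lett.\ B
{\bf 683}, 331 (2010) [arXiv:0908.0675].

\bibitem{GR} S.~B.~Giddings and V.~S.~Rychkov, ``Black holes from colliding
wavepackets,'' Phys.\ Rev.\ D {\bf 70}, 104026 (2004) [arXiv:hep-th/0409131].

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of
Space-Time} (Cambridge University Press, 1973).

\bibitem{ACV} D.~Amati, M.~Ciafaloni and G.~Veneziano, ``Superstring collisions at
Planckian energies,'' Phys.\ Lett.\ B {\bf 197}, 81 (1987).

\end{thebibliography}

\end{document}
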